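\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\La}{\mathcal{L}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\cof}{\operatorname{cof}}

\begin{document}

\title[Minimality of singular configurations]{Minimality via second variation for singular configurations of diblock copolymer melts}
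\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the sharp interface Ohta--Kawasaki energy in a bounded domain near critical sets which may be singular, both in the interior and on the boundary. The class we consider contains every local minimizer in every dimension. We compute the optimal constant in a weighted quantitative minimality inequality. It is the smaller of two numbers, one determined by the second variation and the other by the blow-ups at the singular set. As a consequence, a critical set with positive second variation and strictly minimizing blow-ups is a strict local minimizer in $L^1$, with a quadratic estimate. This applies in particular to isolated and edge singularities modelled on strictly stable, strictly minimizing cones.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we prove a second order minimality criterion for the sharp interface Ohta--Kawasaki energy which allows the interface to be singular.

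The model \cite{OK} describes a melt of diblock copolymers filling a bounded domain $\Omega\subset\R^n$, $n\ge2$. We assume that $\partial\Omega$ is of class $C^{4,\alpha}$ with $0<\alpha<1$. Under strong segregation one type of monomer occupies a set $E\subset\Omega$ of prescribed volume, whose energy is
\[
J(E)=P(E,\Omega)+\gamma\int_\Omega|\nabla v_E|^2\,dx,\qquad \gamma\ge0 .
\]
Here $v_E$ has zero mean and solves $-\Delta v_E=2\chi_E-2|E|/|\Omega|$ with homogeneous Neumann conditions. We call $E$ a local minimizer if $J(F)\ge J(E)$ whenever $|F|=|E|$ and $|F\triangle E|$ is small enough. The smooth part of the interface $M$ of such a set meets $\partial\Omega$ orthogonally and satisfies
\begin{equation}\label{EL}
H_M+4\gamma v_E=\lambda
\end{equation}
for a constant $\lambda$. The second variation, computed in \cite{ChSt}, is the following form on functions with zero mean:
\begin{equation}\label{second}
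\begin{split}
\partial^2J(E)[\varphi]={}&\int_M\Big(|D_\tau\varphi|^2-|B_M|^2\varphi^2+4\gamma\,\partial_\nu v_E\,\varphi^2\Big)
-\int_{M\cap\partial\Omega}B_{\partial\Omega}(\nu,\nu)\varphi^2\\
&+8\gamma\int_M\int_M\mathcal G(x,y)\varphi(x)\varphi(y).
\end{split}
\end{equation}
In this formula $\nu$ is the outer normal of $E$, $B_M$ and $B_{\partial\Omega}=D\nu_\Omega$ are the second fundamental forms, and $\mathcal G$ is the Neumann Green's function.

For smooth interfaces it is well understood that strict stability implies local minimality. For the area functional this goes back to \cite{Wh,GB,MR}, and for $J$ on the flat torus it is due to Acerbi, Fusco and Morini \cite{AFM}. Julin and Pisante \cite[Theorem 1.1]{JP} treated the present setting. They proved that a \emph{regular} critical set on which \eqref{second} is positive satisfies
\begin{equation}\label{L1}
J(F)\ge J(E)+c\,|F\triangle E|^2\qquad\text{if } |F|=|E|,\ |F\triangle E|\le\delta .
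\end{equation}

When $n\ge8$, local minimizers need not be regular (see \cite{SZ}), and much less is known. Smale \cite{Sm} and Wang \cite{Wa} proved that strictly stable minimal hypersurfaces with isolated singularities, modelled on strictly minimizing cones, minimize area in a neighbourhood. The closest result to ours is that of Marshall-Stevens and Niu \cite[Theorem 2]{MN}. It concerns hypersurfaces of constant mean curvature in closed manifolds, with isolated singularities whose tangent cones are regular, strictly stable and strictly minimizing. It states that strict stability under the volume constraint implies unique constrained minimality in a tubular neighbourhood. These results are qualitative. The quantitative estimates that we know of in the presence of singularities concern exact cones \cite{DM,Liu,N1,N2}.

Our aim is to remove the regularity assumption from the theorem of Julin and Pisante, without imposing any structure on the singular set. We first describe the objects involved; the precise definitions are in Section \ref{s:prel}. Let $\rho(x)\in[0,1]$ be the regularity scale of $M$ at $x\in\Ob$, let $\Sigma=\{\rho=0\}$ be the singular set, and let $d=\dist(\cdot,M)$. We call $E$ an \emph{admissible critical set} if \eqref{EL} holds on $M\setminus\Sigma$ and $1/\rho\in L^1(\Omega)$. Every local minimizer is admissible (Proposition \ref{p:adm}). We measure the distance from $E$ by
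\[
W(F)=\int_{F\triangle E}\omega\,dx,\qquad \omega=\frac{\min\{d,\rho\}}{\rho^2}.
\]
This quantity controls $|F\triangle E|^2$ (Lemma \ref{l:L1}). Let $\V$ be the space of $\varphi\in H^1_{\rm loc}(M\setminus\Sigma)$ with $\int_M(|D_\tau\varphi|^2+\rho^{-2}\varphi^2)<\infty$, let $\V_0$ be its subspace of functions with zero mean, and set
\[
\kappa_1=\inf_{\varphi\in\V_0\setminus\{0\}}\frac{\partial^2J(E)[\varphi]}{\int_M\rho^{-2}\varphi^2}.
\]
Finally, rescaling $E$ by $1/\rho(x_k)$ around points with $\rho(x_k)\to0$ produces minimal hypersurfaces in $\R^n$ or in a half-space, which we call blow-ups. We denote by $\kappa_\infty$ the largest constant such that, on every blow-up, a compactly supported perturbation increases the perimeter by at least $\kappa_\infty$ times its weighted distance. If $\Sigma=\emptyset$, then $\kappa_\infty=+\infty$.

\begin{theorem}\label{main}
Let $E$ be an admissible critical set. Then
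\begin{equation}\label{formula}
\lim_{\delta\to0}\ \inf\Big\{\frac{J(F)-J(E)}{W(F)}:\ |F|=|E|,\ 0<|F\triangle E|\le\delta\Big\}=\min\{\kappa_1,\kappa_\infty\}.
\end{equation}
Moreover, the following are equivalent.
\begin{itemize}
\item[(a)] $\partial^2J(E)[\varphi]>0$ for every $\varphi\in\V_0\setminus\{0\}$, and $\kappa_\infty>0$.
\item[(b)] There are $c,\delta>0$ such that every $F$ with $|F|=|E|$ and $|F\triangle E|\le\delta$ satisfies
\begin{equation}\label{strong}
J(F)\ge J(E)+c\Big(|F\triangle E|^2+W(F)+\int_{\partial^*F\cap\Omega}|\nu_F-\xi|^2\Big),
\end{equation}
where $\xi$ is the extension of $\nu$ given by Lemma \ref{l:field}.
\end{itemize}
\end{theorem}

For a regular critical set we have $\Sigma=\emptyset$ and $\V=H^1(M)$. Thus Theorem \ref{main} contains \cite[Theorem 1.1]{JP}, with the stronger conclusion \eqref{strong} in place of \eqref{L1}. In general, \eqref{formula} shows that $\kappa_1\ge0$ and $\kappa_\infty\ge0$ are necessary for local minimality, and the strict inequalities are sufficient.

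The condition $\kappa_\infty>0$ can be checked on tangent cones when the singularities are edge points (Definition \ref{d:edge}). These are points, possibly on $\partial\Omega$, near which $E$ is $C^1$-equivalent to a cylinder $K\times\R^{n-\ell}$ over a cone $K\subset\R^\ell$ with an isolated singularity. The case $\ell=n$ is allowed.

\begin{corollary}\label{cor}
Let $E$ satisfy \eqref{EL} on $M\setminus\Sigma$. Assume that every point of $\Sigma$ is an edge point with a strictly stable and strictly minimizing cross-section, and that finitely many cross-sections occur up to rotation. If $\partial^2J(E)[\varphi]>0$ for every $\varphi\in\V_0\setminus\{0\}$, then \eqref{L1} and \eqref{strong} hold.
\end{corollary}

For $\gamma=0$ and isolated interior singularities, these are the hypotheses of \cite{MN}, transposed to a Euclidean domain. Already in that case the corollary gives more, namely minimality in an $L^1$-neighbourhood and a quantitative estimate. Example \ref{ex} provides, for each $n\ge8$, a set satisfying the hypotheses with $\dim\Sigma=n-8$. For $n\ge9$ its singular set reaches $\partial\Omega$.

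We point out the limits of the result. It does not decide minimality when $\min\{\kappa_1,\kappa_\infty\}=0$. In particular it does not recover the statements of \cite{Wa,N1,N2} for cones that lack one of the two strictness properties. We verify $\kappa_\infty>0$ only for edge points, and we work only in Euclidean domains.

Some comments on the method are in order. The proofs in \cite{AFM,JP} replace a competitor by an almost minimizer, following \cite{Wh,CL}, and then write it as a graph over $M$. This is not possible near $\Sigma$, and we work instead with arbitrary competitors. We write the energy deficit as a measure, using a relative energy of the type employed in \cite{FHLS,HL}. Estimates of the normal as in \eqref{strong} go back to \cite{FJ}. The weight $\omega$ generalizes the weight $d/|x|^2$ used for cones in \cite{DM,N1}; for the regularity scale and related Hardy inequalities see \cite{CN,Lo}. The splitting into a regular and a concentrated part follows Lions' concentration-compactness principle \cite{Li}, and \eqref{formula} is a nonlinear analogue of Persson's description of the bottom of the essential spectrum \cite{Pe}. The main new step is Proposition \ref{p:loc}. There we cut a competitor into pieces, each living at one scale, with an error that is a small fraction of its relative energy. The cuts are chosen by the classical device of averaging over shifted grids.

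The paper is organized as follows. Section \ref{s:prel} contains the definitions and the construction of $\xi$. In Section \ref{s:reg} we show that local minimizers are admissible. Section \ref{s:var} relates the relative energy to the second variation. Sections \ref{s:sing} and \ref{s:lin} give lower bounds near $\Sigma$ and away from it. The theorem and the corollary are proved in Section \ref{s:proof}.

\section{Preliminaries}\label{s:prel}

Throughout, $E\subset\Omega$ has finite perimeter, $0<|E|<|\Omega|$, and $M$ is the closure of $\partial^*E\cap\Omega$. A competitor $F$ is a subset of $\Omega$ of finite perimeter, and $\partial^*F$ is its reduced boundary in $\Omega$. Sets are identified up to null sets, and integrals over hypersurfaces are taken with respect to Hausdorff measure. We set $g=4\gamma v_E-\lambda$, which belongs to $C^{1,\alpha}(\Ob)$. Constants may depend on $\Omega$, $E$ and $\gamma$, but never on $F$. We write $a\approx b$ if $ca\le b\le Ca$.

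\begin{definition}\label{d:scale}
A ball $B=B_r(x)$ with $x\in\Ob$ is \emph{regular} if either $B\cap M=\emptyset$, or there is $f\in C^{3,\alpha}(B)$ such that $E\cap B=\{f<0\}\cap\Omega$, $\langle\nabla f,\nu_\Omega\rangle=0$ on $\partial\Omega\cap B$, and
\[
1\le|\nabla f|\le2,\qquad r|D^2f|+r^2|D^3f|+r^{2+\alpha}[D^3f]_{\alpha}\le1\quad\text{in }B .
\]
The \emph{regularity scale} $\rho(x)$ is the supremum of the radii $r\le1$ for which $B_r(x)$ is regular, and is $0$ if there are none. We set $\Sigma=\{\rho=0\}$ and $M'=M\setminus\Sigma$. We say that $E$ is an \emph{admissible critical set} if $H_M+g=0$ on $M'$ and $\int_\Omega\rho^{-1}dx<\infty$.
\end{definition}

A ball contained in a regular ball is regular. Hence $\rho$ is $1$-Lipschitz. Also $\rho\ge\min\{d,1\}$, so $\Sigma\subset M$. The set $M'$ is a $C^{3,\alpha}$ hypersurface meeting $\partial\Omega$ orthogonally. Conversely, $\rho(x)>0$ if $M$ is such a hypersurface near $x$. Indeed, if $M=\{x_1=h(x_2,\dots,x_n)\}$, in Fermi coordinates of $\partial\Omega$ when $x\in\partial\Omega$, one can take for $f$ a multiple of $x_1-h$. By \cite[Proposition 2.2]{JP}, the regular critical sets of that paper are therefore admissible, with $\Sigma=\emptyset$.

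For the rest of this section, and in Sections \ref{s:var}--\ref{s:lin}, $E$ is an admissible critical set. The integrability of $1/\rho$ gives
\begin{equation}\label{mink}
|\{\rho<r\}|=o(r)\quad\text{as }r\to0,\qquad\text{and hence}\qquad \Ha^{n-1}(\Sigma)=0 .
\end{equation}
We write $\sigma=\min\{d/\rho,1\}$, so that $\omega=\sigma/\rho$.

Let $x_k\in\Ob\setminus\Sigma$ be such that $r_k=\rho(x_k)\to0$. Set $\Omega_k=(\Omega-x_k)/r_k$, define $E_k$ and $M_k$ in the same way, and let $\rho_k(z)=\rho(x_k+r_kz)/r_k$. Along a subsequence, $\Omega_k$ converges to $\Omega_\infty$, which is $\R^n$ or a half-space, and $\rho_k\to\rho_\infty$ locally uniformly. Let $U_\infty=\{z\in\overline{\Omega_\infty}:\rho_\infty(z)>0\}$. By the Arzel\`a--Ascoli theorem we may assume that, locally in $U_\infty$, the sets $E_k$ converge to a set $E_\infty$ and $M_k$ converges in $C^3$ to its relative boundary $M_\infty$. This is a minimal hypersurface meeting $\partial\Omega_\infty$ orthogonally.

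\begin{definition}\label{d:blow}
We call $(\Omega_\infty,E_\infty,\rho_\infty)$ a \emph{blow-up} of $E$. Let $\omega_\infty$ be the weight defined by $M_\infty$ and $\rho_\infty$. Consider sets $G$ of locally finite perimeter such that $G\triangle E_\infty$ lies in a compact subset of $U_\infty$, which may touch $\partial\Omega_\infty$. Let $\D_\infty(G)$ be the difference of the perimeters of $G$ and $E_\infty$, computed in $\Omega_\infty$ on a neighbourhood of that compact set, and let $W_\infty(G)=\int_{G\triangle E_\infty}\omega_\infty$. We define
\[
\kappa_\infty=\inf\frac{\D_\infty(G)}{W_\infty(G)},
\]
where the infimum is over all blow-ups and all such $G$ with $W_\infty(G)>0$.
\end{definition}

We fix a Whitney covering of $\Ob\setminus\Sigma$ by balls $B_i=B_{R_i/100}(p_i)$, where $p_i\in\Ob\setminus\Sigma$ and $R_i=\rho(p_i)$, with bounded overlap. We also fix a smooth partition of unity $\theta_i\in C_c^\infty(B_i)$ with $|D^j\theta_i|\le C_jR_i^{-j}$. The function $\tilde\rho=\sum R_i\theta_i$ is smooth, $\tilde\rho\approx\rho$ and $|\nabla\tilde\rho|\le C$. Finally, $\beta$ is a smooth even function, nonincreasing on $[0,\infty)$, with $\beta=1$ on $[0,\frac12]$ and $\beta=0$ on $[\frac34,\infty)$.

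\begin{lemma}\label{l:field}
There is a vector field $\xi$ on $\Ob\setminus\Sigma$, tangent to $\partial\Omega$ and equal to $\nu$ on $M'$, which is uniformly bounded in $C^{2,\alpha}$ after rescaling any ball $B_{\rho(x)/2}(x)$ to unit size, and which satisfies
\begin{equation}\label{xi}
1-|\xi|\approx\sigma^2,\qquad |\diver\xi+g|\le C\omega .
\end{equation}
For small $c_0>0$, the flow $\Phi(y,s)$ of $\xi$ is a $C^2$ diffeomorphism from $\{(y,s):y\in M',\ |s|<c_0\tilde\rho(y)\}$ onto a relatively open subset $\T$ of $\Ob\setminus\Sigma$. Outside $\T$ we have $\sigma\ge c$, and inside $\T$ we have $E=\{s<0\}$. At the point $\Phi(y,s)$, identifying $T_yM\times\R$ with $\R^n$ by means of $\nu(y)$,
\begin{equation}\label{tube}
\rho\approx\rho(y),\qquad d=|s|(1+O(\sigma)),\qquad D\Phi=I+O(\sigma),
\end{equation}
and for every unit vector $\n$
\begin{equation}\label{coerc}
1-\langle\xi,\n\rangle\approx\sigma^2+|\n-\nu(y)|^2 .
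\end{equation}
\end{lemma}

\begin{proof}
If $B_{R_i/2}(p_i)$ meets $M$, let $f_i$ be the function given by Definition \ref{d:scale} on this ball. Summing over these indices, set
\[
\xi=\sum_i\frac{\theta_i}{1+f_i^2/R_i^2}\,\frac{\nabla f_i}{|\nabla f_i|}.
\]
The tangency, the values on $M'$ and the $C^{2,\alpha}$ bounds are immediate. The gradient lines of $f_i$ starting in $\Ob$ remain in $\Ob$. Following them towards $\{f_i=0\}$ we find $|f_i|\ge\min\{d,R_i/4\}$ on $B_i\cap\Ob$. For the omitted indices, $d\ge R_i/4$ on $B_i$. Therefore $1-|\xi|\ge c\sigma^2$.

Where $\sigma$ is small we have $\langle\nabla f_i,\xi\rangle\ge\frac12$ and $|f_i|\le2d$ on $B_i$. Thus a flow line through such a point reaches $M'$ within time $4d$, and it cannot return to $M'$ within time $2c_0\tilde\rho$. Together with Gronwall's inequality, this proves the statements on $\Phi$ and $\T$, with $d\approx|s|$. The sharper formula for $d$ follows from $|\xi|\le1$ and $|\nabla s|\le1+C\sigma$, because points of $\Ob$ at distance $t$ are joined in $\Ob$ by a path of length at most $t(1+Ct)$.

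The function $|\xi|^2$ attains its maximum on $M'$, so its gradient vanishes there. This gives $1-|\xi|\le C\sigma^2$, and also $\diver\xi=H_M=-g$ on $M'$. Since $|\nabla(\diver\xi+g)|\le C\rho^{-2}$, the second estimate in \eqref{xi} follows in $\T$. Outside $\T$ it follows from $|\diver\xi+g|\le C/\rho$. Finally, \eqref{coerc} is a consequence of $|\xi-\nu(y)|\le C\sigma$ and
\begin{equation}\label{alg}
1-\langle\xi,\n\rangle=\tfrac12|\n-\xi|^2+\tfrac12(1-|\xi|^2).\qedhere
\end{equation}
\end{proof}

We call the curves $s\mapsto\Phi(y,s)$ in $\T$ \emph{fibres}. We fix $c_0$ so small that each fibre lies in $B_{\rho(x)/8}(x)$ for each of its points $x$, and that every partial sum of the $\theta_i$ oscillates by less than $\frac16$ on each fibre.

\begin{lemma}\label{l:L1}
If $S\subset\{\rho\le r\}$ is measurable, then $|S|^2\le Cr\int_S\omega$. In particular $|F\triangle E|^2\le CW(F)$.
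\end{lemma}

\begin{proof}
By \eqref{tube}, $|\{\omega<t\}\cap B_i|\le CtR_i^{n+1}$ for every $t>0$. We sum over the balls with $R_i\le2r$ and use $\sum R_i^n\le C$. This gives $|S|\le Ctr+t^{-1}\int_S\omega$, and we optimize in $t$.
\end{proof}

\section{Regularity of local minimizers}\label{s:reg}

In this section we show that admissibility is not a restriction when one looks for local minimizers.

\begin{proposition}\label{p:adm}
Every local minimizer of $J$ is an admissible critical set.
\end{proposition}

\begin{proof}
The first variation gives \eqref{EL} in weak form. By \cite[Proposition 3.4]{JP}, there is $\Lambda$ such that $P(E,\Omega)\le P(F,\Omega)+\Lambda|F\triangle E|$ for every $F$.

\textbf{Step 1:} There is $c>0$ such that, for $x\in M$ and $r\le c$, some $y\in M\cap B_r(x)$ satisfies $\rho(y)\ge cr$.

Otherwise there are $x_k\in M$ and $r_k\to0$ with $\rho\le r_k/k$ on $M\cap B_{r_k}(x_k)$. The density estimates for $\Lambda$-minimizers hold up to $\partial\Omega$, since they use only comparison and the relative isoperimetric inequality. Hence a subsequence of $(E-x_k)/r_k$ converges to a set which locally minimizes the perimeter in $\Omega_\infty$, and whose reduced boundary contains a point $z\in B_1\cap\Omega_\infty$. By the interior regularity theorem for $\Lambda$-minimizers \cite[Chapters 21 and 26]{Ma}, near $z$ the rescaled boundaries are graphs bounded in $C^{1,1/4}$. By \eqref{EL} and Schauder estimates they are bounded in $C^{3,\alpha}$. They therefore contain centres of regular balls of a fixed radius, which is a contradiction.

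\textbf{Step 2:} For small $r$, let $S_r=\{r/2<\rho\le r\}$ and choose a maximal $10r$-separated subset of $S_r$, with $q$ points. Then $|S_r|\le Cqr^n$. Since $d\le\rho$ on $S_r$, Step 1 gives, within distance $2r$ of each of these points, a point $y\in M$ with $cr\le\rho(y)\le3r$. The sets $M\cap B_{cr/2}(y)$ are disjoint and have area at least $c'r^{n-1}$. Consequently
\[
\int_{S_r}\rho^{-1}dx\le Cqr^{n-1}\le C\,\Ha^{n-1}\big(M\cap\{cr/2\le\rho\le4r\}\big).
\]
Summing over dyadic $r$ gives $\int_{\{0<\rho<r_0\}}\rho^{-1}\le CP(E,\Omega)$ for some $r_0>0$. Since $\Sigma\subset M$ and $|M|=0$ by the density estimates, the proof is complete.
\end{proof}

\section{Relative energy and second variation}\label{s:var}

In this section we write the energy deficit as the mass of a measure, and we express the second variation in terms of $\xi$. We set
\[
\D(F)=P(F,\Omega)-P(E,\Omega)+\int_\Omega g\,(\chi_F-\chi_E)\,dx .
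\]
For a finite measure $m$ on $\Ob$ with zero total mass, let
\[
\N(m)=\sup\Big\{2\int\psi\,dm-\int_\Omega|\nabla\psi|^2dx:\ \psi\in C^1(\Ob)\Big\}.
\]
This is the Dirichlet energy of the Neumann potential of $m$, and it is lower semicontinuous under weak$^*$ convergence. For $\varphi\in\V_0$ we write $\N(\varphi)$ when $m=\varphi\,\Ha^{n-1}\llcorner M$; this is the meaning of the double integral in \eqref{second}. Thus $\partial^2J(E)[\varphi]=Q(\varphi)+8\gamma\N(\varphi)$, where $Q$ denotes the first line of \eqref{second}. Expanding the square in the definition of $J$ gives
\begin{equation}\label{split}
J(F)-J(E)=\D(F)+4\gamma\,\N(\chi_F-\chi_E)\qquad\text{if }|F|=|E| .
\end{equation}

To a competitor $F$ we associate the following finite measures on $\Omega\setminus\Sigma$:
\begin{align*}
e_F&=(1-\langle\xi,\nu_F\rangle)\,\Ha^{n-1}\llcorner\partial^*F, & w_F&=\omega\chi_{F\triangle E}\,dx,\\
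\mu_F&=e_F+(\chi_F-\chi_E)(\diver\xi+g)\,dx, & \pi_F&=e_F+w_F .
\end{align*}
They all vanish on any open set where $F=E$, and by \eqref{xi}
\begin{equation}\label{mue}
|\mu_F-e_F|\le Cw_F .
\end{equation}
If $X$ is a $C^1$ field, compactly supported in $\Ob\setminus\Sigma$ and tangent to $\partial\Omega$, the divergence theorem gives
\begin{equation}\label{GG}
\int_{\partial^*F}\langle X,\nu_F\rangle-\int_M\langle X,\nu\rangle=\int_\Omega(\chi_F-\chi_E)\diver X\,dx .
\end{equation}
Take $X=(1-\beta(\tilde\rho/r))\xi$ and let $r\to0$. By \eqref{mink} and $|\diver\xi|\le C/\rho$, we obtain
\begin{equation}\label{ident}
\D(F)=\mu_F(\Omega).
\end{equation}

Let $N$ be a field of the form $\xi/\beta_0(|\xi|)$, where $\beta_0$ is smooth, positive and constant near $0$, with $\beta_0(t)\ge t$ and $\beta_0(t)=t$ for $t\ge\frac12$. Then $|N|\le1$, $|N|=1$ near $M'$, and $|N-\xi|\le C\sigma^2$. On $M'$ we have $\diver N+g=0$, and we define
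\[
b=\partial_\nu N,\qquad a=\partial_\nu(\diver N+g).
\]
The field $b$ is tangent to $M'$, and $|b|^2+|a|\le C\rho^{-2}$. If a $C^1$ field $Z$ is orthogonal to $N$ near $M'$, then
\begin{equation}\label{divZ}
\diver Z=\diver_\tau Z-\langle Z,b\rangle\quad\text{on }M'.
\end{equation}
Functions in $C^1_c(M')$ are allowed to be nonzero on $\partial\Omega$.

\begin{lemma}\label{l:Q}
The space $C_c^1(M')$ is dense in $\V$, the form $\partial^2J(E)$ is continuous on $\V_0$, and
\begin{equation}\label{Qalt}
Q(\varphi)=\int_M\big(|D_\tau\varphi+\varphi b|^2+a\varphi^2\big)\qquad\text{for every }\varphi\in\V .
\end{equation}
\end{lemma}

\begin{proof}
Density follows by multiplying by $1-\beta(\tilde\rho/r)$ and mollifying. We have $|B_M|\le C/\rho$. Since $H_M$ is bounded, the divergence theorem on $M'$, applied to $\varphi^2$ times an extension of $\nu_\Omega$, gives $\int_{M'\cap\partial\Omega}\varphi^2\le C\|\varphi\|_\V^2$. Integration along the fibres gives $\int_M\rho\,\psi^2\le C\|\psi\|_{H^1(\Omega)}^2$, and hence $\N(\varphi)\le C\|\varphi\|_\V^2$. This proves continuity, and it remains to check \eqref{Qalt} for $\varphi\in C^1_c(M')$.

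We have $\langle N,\nabla\diver N\rangle=\diver(DN\,N)-\operatorname{Tr}\big((DN)^2\big)$. On $M'$ the range of $DN$ is tangent to $M'$, so the trace equals $|B_M|^2$. Applying \eqref{divZ} to $Z=DN\,N$, we find
\[
a=\diver_\tau b-|b|^2-|B_M|^2+\partial_\nu g .
\]
The integrand in \eqref{Qalt} is therefore $|D_\tau\varphi|^2-|B_M|^2\varphi^2+\partial_\nu g\,\varphi^2+\diver_\tau(\varphi^2b)$. Differentiating $\langle N,\nu_\Omega\rangle=0$ in the direction $\nu$ gives $\langle b,\nu_\Omega\rangle=-B_{\partial\Omega}(\nu,\nu)$ on $M'\cap\partial\Omega$. The conormal of $M'$ is $\nu_\Omega$, so the divergence theorem concludes the proof.
\end{proof}

For small $\psi\in C_c^1(M')$, let $E^\psi$ be the set equal to $\{s<\psi(y)\}$ in $\T$ and to $E$ elsewhere.

\begin{lemma}\label{l:graph}
Let $\varphi,\varphi_0\in C_c^1(M')$ and $F_t=E^{t\varphi+\tau(t)\varphi_0}$, where $\tau(t)=O(t^2)$. Then
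\[
\D(F_t)=\frac{t^2}2Q(\varphi)+o(t^2),\qquad W(F_t)=\frac{t^2}2\int_M\frac{\varphi^2}{\rho^2}+o(t^2).
\]
If $|F_t|=|E|$, then also $\N(\chi_{F_t}-\chi_E)=t^2\N(\varphi)+o(t^2)$.
\end{lemma}

\begin{proof}
Applying \eqref{GG} to a cut-off of $N$, we get
\[
\D(F_t)=\int_{\partial^*F_t}\tfrac12|\nu_{F_t}-N|^2+\int_\Omega(\chi_{F_t}-\chi_E)(\diver N+g)\,dx .
\]
At the point of the graph above $y$ we have $\nu_{F_t}=\nu-tD_\tau\varphi+o(t)$ and $N=\nu+t\varphi b+o(t)$. Moreover $\diver N+g=as+o(s)$. The first expansion follows from \eqref{Qalt}, and the second from \eqref{tube}. Finally, integrating along the fibres,
\[
\Big|\frac1t\int_\Omega(\chi_{F_t}-\chi_E)\psi\,dx-\int_M\varphi\psi\Big|\le C|t|^{1/2}\|\psi\|_{H^1(\Omega)},
\]
which gives the last assertion.
\end{proof}

\section{Minimality near the singular set}\label{s:sing}

In this section we show that, near $\Sigma$, an arbitrary competitor obeys the inequality satisfied by the blow-ups, up to a small error. We assume $\Sigma\ne\emptyset$. The main result of the section is the following.

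\begin{proposition}\label{p:loc}
The constant $\kappa_\infty$ is finite. For every $\kappa<\kappa_\infty$ and $\eps>0$ there is $r_0>0$ such that, for all $r<r_0$ and all $F$,
\[
\mu_F(\{\rho<r\})\ge\kappa\,w_F(\{\rho<r\})-\eps\,\pi_F(\Omega)-C(1+|\kappa|)\,\pi_F(\{r/2\le\rho\le2r\}).
\]
\end{proposition}

We first prove three lemmas. The first one cuts a competitor off. An abrupt cut would create an area which is linear in the height of $F$ over $M$, whereas $\pi_F$ is quadratic. We therefore flatten $F$ onto $M$ before cutting it. For a Borel set $A$ with compact closure in $\Ob\setminus\Sigma$, we define its \emph{layer}
\[
\La(A)=\{x\in\Ob\setminus\Sigma:\ B_{\rho(x)/2}(x)\text{ meets both }A\text{ and }\Ob\setminus A\}.
\]

\begin{lemma}\label{l:cut}
For every such $A$ and every $F$ there is a competitor $F_A$ with $F_A\triangle E\subset A\cup\La(A)$ and
\begin{equation}\label{cut}
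|\D(F_A)-\mu_F(A)|+|W(F_A)-w_F(A)|\le C\pi_F(\La(A)),
\end{equation}
where $C$ does not depend on $A$.
\end{lemma}

\begin{proof}
Let $\theta=\sum_{p_i\in A}\theta_i$, so that $|\nabla\theta|\le C/\rho$. If $x\notin\La(A)$, then $\theta$ is constant on $B_{\rho(x)/4}(x)\cap\Ob$, with value $\chi_A(x)$. In particular $\{0<\theta<1\}\subset\La(A)$.

\textbf{Step 1:} We flatten $F$. For $\eps\in(0,1)$, to be chosen, set
\[
\eta(y)=\eps+(1-\eps)(2\theta(y)-1)_+^2,\qquad
\phi(y,s)=s\Big[1-(1-\eta(y))\,\beta\Big(\frac{s}{c_0\tilde\rho(y)}\Big)\Big].
\]
With constants independent of $\eps$, we have $\eps\le\partial_s\phi\le C$, $|\phi|\le|s|$ and $|D_\tau\phi|\le C|s|/\rho$. Define $T(\Phi(y,s))=\Phi(y,\phi(y,s))$, and let $T$ be the identity outside $\T$. This is a $C^1$ diffeomorphism of $\Ob\setminus\Sigma$ which preserves $E$ and each fibre. We claim that
\begin{equation}\label{push}
\pi_{T(F)}(T(S))\le C\pi_F(S)\qquad\text{for every Borel set }S.
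\end{equation}
It suffices to consider $S\subset\T$. By \eqref{tube}, in the splitting $T_yM\oplus\R\nu(y)$,
\[
DT=\operatorname{diag}(I,\partial_s\phi)+O(\sigma),\qquad \det DT\approx\partial_s\phi,\qquad \sigma\circ T\le C\sigma .
\]
The estimate for $w_{T(F)}$ follows. Next, the vector $v=(\cof DT)\nu_F$ is bounded and satisfies $|v-\nu(y)|\le C(\sigma+|\nu_F-\nu(y)|)$. Since $\big|v/|v|-\nu(y)\big|\le2|v-\nu(y)|$, two applications of \eqref{coerc} give
\[
|v|-\langle\xi\circ T,v\rangle\le C\big(\sigma^2+|\nu_F-\nu(y)|^2\big)\le C(1-\langle\xi,\nu_F\rangle).
\]
By the area formula, the integral of the left-hand side over $\partial^*F\cap S$ is $e_{T(F)}(T(S))$. This proves \eqref{push}.

We also have
\begin{equation}\label{stay}
T^{-1}\big(\La(A)\cap\{\theta>0\}\big)\subset\La(A).
\end{equation}
Indeed, suppose that $x\notin\La(A)$ and $T(x)\ne x$. Then $\theta$ is constantly $0$ or $1$ on the fibre of $x$. The value $1$ would make $T$ the identity on that fibre, so $\theta(T(x))=0$.

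\textbf{Step 2:} We cut. For $l\in(\frac16,\frac13)$ let
\[
F_A=\big(T(F)\cap\{\theta>l\}\big)\cup\big(E\cap\{\theta\le l\}\big).
\]
For a.e.\ $l$, the area of $\partial^*F_A\cap\{\theta=l\}$ equals that of $T(F\triangle E)\cap\{\theta=l\}$. By the coarea formula we can choose $l$ so that this area is at most
\[
C\int_{T(F\triangle E)\cap\{1/6<\theta<1/3\}}\rho^{-1}dx .
\]
We change variables by $T$ and use \eqref{stay}. On every fibre involved we have $\theta(y)<\frac12$. Hence $\det DT\le C\eps$ where $|s|\le c_0\tilde\rho(y)/2$. At all other points $\sigma\ge c$, so $\rho^{-1}\le C\omega$. The area is thus at most
\[
C\eps\int_{(F\triangle E)\cap\La(A)}\rho^{-1}dx+Cw_F(\La(A)).
\]
The first integral is finite, and it vanishes if $w_F(\La(A))=0$. So we can choose $\eps$ such that the whole expression is at most $Cw_F(\La(A))$. Together with \eqref{push} and \eqref{stay}, this yields $\pi_{F_A}(\La(A))\le C\pi_F(\La(A))$.

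Near each point of $A\setminus\La(A)$ we have $F_A=F$. Near each point outside $A\cup\La(A)$ we have $F_A=E$. Now \eqref{cut} follows from \eqref{mue} and \eqref{ident}.
\end{proof}

The next lemma compares $E$ with its blow-ups. The point is that the errors are relative, so the lemma applies to competitors of arbitrarily small size.

\begin{lemma}\label{l:transfer}
Consider a blow-up along $(x_k,r_k)$ and a compact set $K\subset U_\infty$. Along a subsequence there are $\eps_k\to0$ and embeddings $\Psi_k$ of a relative neighbourhood of $K$ into $\overline{\Omega_k}$, converging to the identity, with the following property. If $G\triangle E_\infty\subset K$ and $F$ is defined by $F\triangle E=x_k+r_k\Psi_k(G\triangle E_\infty)$, then
\begin{align*}
|r_k^{1-n}\D(F)-\D_\infty(G)|&\le\eps_k\big(|\D_\infty(G)|+W_\infty(G)\big),\\
|r_k^{1-n}W(F)-W_\infty(G)|&\le\eps_kW_\infty(G).
\end{align*}
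Moreover $\D_\infty(G)\ge-CW_\infty(G)$, with $C$ independent of the blow-up.
\end{lemma}

\begin{proof}
We construct $\Psi_k\to\mathrm{id}$ in $C^3$ which, near $K$, take $\Omega_\infty$ to $\Omega_k$ and $E_\infty$ to $E_k$. First we identify $\Omega_k$ with $\Omega_\infty$ by maps converging locally to the identity in $C^4$. Then we use the flow coordinates $(y,s)$ of a smooth field which is tangent to $\partial\Omega_\infty$ and transversal to $M_\infty$. In these coordinates $M_k$ is the graph of a function $\psi_k\to0$ in $C^3$, and we compose with $(y,s)\mapsto(y,s+\beta(s/s_0)\psi_k(y))$ for a small fixed $s_0$.

Let $\xi_k(z)=\xi(x_k+r_kz)$ and $g_k(z)=r_kg(x_k+r_kz)$. Then $g_k\to0$ in $C^1$, and along a subsequence $\xi_k\circ\Psi_k\to\xi_\infty$ in $C^2$. The field $\xi_\infty$ has the properties of Lemma \ref{l:field} for the blow-up, with $g=0$ and the same constants. For unit vectors $\n$ set
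\begin{align*}
P_k(z,\n)&=|(\cof D\Psi_k)\n|-\langle\xi_k\circ\Psi_k,(\cof D\Psi_k)\n\rangle, & P_\infty(z,\n)&=1-\langle\xi_\infty,\n\rangle,\\
h_k&=\big((\diver\xi_k+g_k)\circ\Psi_k\big)\det D\Psi_k, & h_\infty&=\diver\xi_\infty .
\end{align*}
By \eqref{ident} and a change of variables,
\[
r_k^{1-n}\D(F)=\int_{\partial^*G\cap K}P_k(z,\nu_G)+\int_K(\chi_G-\chi_{E_\infty})h_k\,dz .
\]
By the divergence theorem, the same formula with $k=\infty$ gives $\D_\infty(G)$. Since $|h_\infty|\le C\omega_\infty$, this proves the last assertion, and also
\begin{equation}\label{Pinf}
\int_{\partial^*G\cap K}P_\infty(z,\nu_G)\le\D_\infty(G)+CW_\infty(G).
\end{equation}

The functions $P_k$ and $P_\infty$ are nonnegative and vanish on the set $\mathcal Z=\{(z,\nu_{E_\infty}(z)):z\in M_\infty\}$. Their gradients therefore vanish on $\mathcal Z$ as well. Since $P_k\to P_\infty$ in $C^2$, Taylor's formula and \eqref{coerc} give $|P_k-P_\infty|\le o(1)P_\infty$ over $K$. Similarly, $h_k$ and $h_\infty$ vanish on $M_\infty$ and $h_k\to h_\infty$ in $C^1$, so $|h_k-h_\infty|\le o(1)\omega_\infty$ on $K$. With \eqref{Pinf} we obtain the first inequality.

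Finally, $\Psi_k$ maps $M_\infty$ to $M_k$ and is $(1+o(1))$-bi-Lipschitz near $K$. Hence the ratio of $r_k\,\omega(x_k+r_k\Psi_k)$ to $\omega_\infty$ tends to $1$ uniformly on $K\setminus M_\infty$. This gives the second inequality.
\end{proof}

In particular $\kappa_\infty\ge-C$. Since $\Sigma\neq\emptyset$, blow-ups exist, and $\kappa_\infty$ is finite.

\begin{lemma}\label{l:cell}
For $\kappa<\kappa_\infty$ and $L>1$ there is $r_L>0$ such that $\D(F)\ge\kappa W(F)$ whenever $0<\rho(x)\le r_L$ and
\begin{equation}\label{cell}
F\triangle E\subset\{z\in B_{L\rho(x)}(x):\ \rho(z)\ge\rho(x)/L\}.
\end{equation}
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $(x_k,F_k)$ with $r_k=\rho(x_k)\to0$. We pass to a blow-up and apply Lemma \ref{l:transfer} with $K=\{|z|\le2L,\ \rho_\infty\ge1/(2L)\}$. For large $k$, the set $F_k$ corresponds to some $G_k$ with $G_k\triangle E_\infty\subset K$. Since $\D_\infty(G_k)\ge\kappa_\infty W_\infty(G_k)$, we get $\liminf\D(F_k)/W(F_k)\ge\kappa_\infty>\kappa$, a contradiction.
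\end{proof}

\begin{proof}[Proof of Proposition \ref{p:loc}]
Let $q\ge2$ be an integer. Choose $j\in\{1,\dots,q\}$ and $\zeta\in[0,1]^n$ independently and uniformly at random. Set $l_0=r$ and $l_i=2^{-j-(i-1)q}r$ for $i\ge1$. We divide each shell $\{l_{i+1}\le\rho<l_i\}$ by the grid of half-open cubes of side $ql_i$, translated by $ql_i\zeta$. The nonempty pieces, which we call cells, form a partition of $\{0<\rho<r\}$.

Fix $x\in\Ob\setminus\Sigma$. On $B=B_{\rho(x)/2}(x)$ the function $\rho$ takes values in the interval $I=(\rho(x)/2,3\rho(x)/2)$. So $B$ meets at most three shells, and at most $2^n$ cells in each of them. Thus $x$ belongs to at most $3\cdot2^n$ layers $\La(A)$. If $\rho(x)>2r$, it belongs to none.

Suppose that $\rho(x)<r/2$. The probability that some $l_i$ lies in $I$ is at most $2/q$. If none does, then $B\cap\Ob$ lies in one shell, with $l_i>\rho(x)$, and the probability that $B$ meets a face of the corresponding grid is at most $n/q$. Hence $x$ belongs to some layer with probability at most $(n+2)/q$. By Fubini's theorem we can choose $j$ and $\zeta$ such that
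\begin{equation}\label{layers}
\sum_A\pi_F(\La(A))\le\frac Cq\,\pi_F(\Omega)+C\pi_F(\{r/2\le\rho\le2r\}).
\end{equation}

If $A$ is a cell and $x\in A$, then $A\cup\La(A)$ is contained in the set in \eqref{cell}, for some $L$ depending only on $q$ and $n$. For $r<r_L$, Lemma \ref{l:cell} therefore applies to $F_A$. By \eqref{cut},
\[
\mu_F(A)\ge\kappa\,w_F(A)-C(1+|\kappa|)\,\pi_F(\La(A)).
\]
We sum over the cells and use \eqref{layers}, with $q$ chosen large in terms of $\eps$ and $\kappa$.
\end{proof}

\section{Linearization on the regular part}\label{s:lin}

In this section we consider competitors $F_k$ such that
\begin{equation}\label{seq}
0<t_k:=W(F_k)^{1/2}\to0,\qquad \pi_{F_k}(\Omega)\le Ct_k^2 .
\end{equation}
Passing to a subsequence, we assume that $t_k^{-2}\mu_{F_k}$, $t_k^{-2}w_{F_k}$ and $t_k^{-2}\pi_{F_k}$ converge weakly$^*$ on $\Ob$ to measures $\mu$, $w$ and $\pi$. Away from $\Sigma$ these limits are described by the second variation, although $F_k$ need not be a graph.

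\begin{proposition}\label{p:lin}
There is $\varphi\in\V$ such that, along a subsequence,
\begin{itemize}
\item[(i)] $t_k^{-1}(\chi_{F_k}-\chi_E)\,dx\to\varphi\,\Ha^{n-1}\llcorner M$ weakly$^*$ on $\Ob$;
\item[(ii)] $w(\Ob\setminus\Sigma)=\frac12\int_M\rho^{-2}\varphi^2$;
\item[(iii)] $\mu(\Ob\setminus\Sigma)\ge\frac12Q(\varphi)$.
\end{itemize}
\end{proposition}

\begin{proof}
We cover $\Ob\setminus\Sigma$ by countably many relatively compact patches of two kinds. Those of the first kind are Lipschitz domains at positive distance from $M$. Those of the second kind are charts $\Phi(V\times(-s_0,s_0))$, where $V\subset M'$ is a coordinate ball or half-ball. In the first two steps the constants may depend on the patch.

\textbf{Step 1:} We show that heights much larger than $t_k$ do not contribute. On a patch of the first kind, \eqref{xi} and \eqref{seq} bound the $BV$ norm of $\chi_{F_k\triangle E}$ by $Ct_k^2$. By the Sobolev inequality, the volume of $F_k\triangle E$ in the patch is $O(t_k^{2n/(n-1)})=o(t_k^2)$.

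In a chart, let $\hat F_k=\Phi^{-1}(F_k)$, and let $\hat\nu$ be its normal for the product metric. By \eqref{tube} and \eqref{coerc},
\begin{equation}\label{chart}
\int_{\partial^*\hat F_k}\big(s^2+|\hat\nu-\partial_s|^2\big)+\int_{\hat F_k\triangle\{s<0\}}|s|\le Ct_k^2 .
\end{equation}
Consider the slab $S_l=V\times(l/2,l)$, with $l\le s_0$, and let $\chi=\chi_{\hat F_k}$. From \eqref{chart} and the Cauchy--Schwarz inequality,
\[
|\hat F_k\cap S_l|\le C\frac{t_k^2}l,\qquad |D_s\chi|(S_l)\le C\frac{t_k^2}{l^2},\qquad |D_y\chi|(S_l)\le C\frac{t_k^2}l .
\]
After the change of variable $s\mapsto s/l$, the $BV$ norm of $\chi$ on the fixed domain $V\times(\frac12,1)$ is at most $Ct_k^2/l^2$. The Sobolev inequality gives $|\hat F_k\cap S_l|\le Cl\,(t_k/l)^{2n/(n-1)}$, and hence
\[
\int_{\hat F_k\cap S_l}s\le Ct_k^2\,(t_k/l)^{2/(n-1)} .
\]
The same holds for the complement of $\hat F_k$ in $\{s<0\}$. Summing over dyadic $l$, we obtain for $R\ge1$
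\begin{equation}\label{tail}
\int_{(\hat F_k\triangle\{s<0\})\cap\{|s|>Rt_k\}}|s|\le Ct_k^2R^{-2/(n-1)} .
\end{equation}

\textbf{Step 2:} We construct $\varphi$. Let $\tilde F_k=\{(y,s):(y,t_ks)\in\hat F_k\}$, extended by $\{s<0\}$ for $|s|\ge s_0/t_k$. The perimeters of $F_k$ are bounded, by \eqref{ident} and \eqref{seq}. So \eqref{chart} shows that, on $\{|s|<s_0/t_k\}$,
\[
|D_s\chi_{\tilde F_k}|\le C,\qquad |D_y\chi_{\tilde F_k}|\le\frac1{t_k}\int_{\partial^*\hat F_k}|\hat\nu-\partial_s|\le C,\qquad (D_s\chi_{\tilde F_k})^+\le Ct_k^2 ,
\]
where each bound refers to the total mass. A subsequence of $\tilde F_k$ thus converges in $L^1(V\times(-R,R))$, for every $R$, to a set whose characteristic function is nonincreasing in $s$. This set is a subgraph $\{s<\varphi(y)\}$, and $\varphi\in L^2(V)$ by \eqref{chart} and Fatou's lemma. By \eqref{tail},
\[
\int_{V\times\R}(1+|s|)\,\big|\chi_{\tilde F_k}-\chi_{\{s<\varphi\}}\big|\to0 .
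\]
Hence, for every continuous $\psi$ with compact support in the chart,
\[
\frac1{t_k}\int_\Omega(\chi_{F_k}-\chi_E)\psi\,dx\to\int_M\varphi\psi,\qquad
\frac1{t_k^2}\int_{F_k\triangle E}|s|\psi\,dx\to\frac12\int_M\varphi^2\psi .
\]
By a diagonal argument and a partition of unity, $\varphi$ is defined on all of $M'$. Using \eqref{tube} we get (ii), and in particular $\varphi/\rho\in L^2(M)$. We also get
\begin{equation}\label{limh}
\frac1{t_k^2}\int_\Omega(\chi_{F_k}-\chi_E)h\,dx\to\frac12\int_M\varphi^2\partial_\nu h
\end{equation}
for every $h\in C^1_c(\Ob\setminus\Sigma)$ vanishing on $M$. The convergence in (i) holds locally in $\Ob\setminus\Sigma$. It extends to $\Ob$ because $|(F_k\triangle E)\cap\{\rho\le r\}|\le C\sqrt r\,t_k$ by Lemma \ref{l:L1}.

\textbf{Step 3:} We prove (iii) by duality. Let $Z$ be a $C^1$ tangent field with compact support in $M'\cap\Omega$. We extend it to a $C^1$ field orthogonal to $N$, with compact support in $\Omega\cap\{|\xi|>\frac12\}$. Let $\theta\in C_c^\infty(\Ob\setminus\Sigma)$ satisfy $0\le\theta\le1$ and $\theta=1$ near the support of $Z$. The field
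\[
X_k=\frac{N+t_kZ}{\sqrt{1+t_k^2|Z|^2}}
\]
is tangent to $\partial\Omega$ and $|X_k|\le1$. Therefore $\int\theta\,de_{F_k}\ge\int_{\partial^*F_k}\theta\langle X_k-\xi,\nu_{F_k}\rangle$. Applying \eqref{GG} to $\theta(X_k-\xi)$ gives
\[
\int\theta\,d\mu_{F_k}\ge\int_M\big(\langle X_k,\nu\rangle-1\big)+\int_\Omega(\chi_{F_k}-\chi_E)\big(h+t_k\diver Z+O(t_k^2)\big)\,dx,
\]
where $h=\theta(\diver N+g)+\langle\nabla\theta,N-\xi\rangle$. On $M'$ we have $h=0$, $\partial_\nu h=\theta a$ and $\langle X_k,\nu\rangle-1=-\frac12t_k^2|Z|^2+O(t_k^4)$. We divide by $t_k^2$ and pass to the limit using (i), \eqref{limh} and \eqref{divZ}. Then we let $\theta$ increase to $1$ on $\Ob\setminus\Sigma$, which is possible since $a\varphi^2\in L^1(M)$. The result is
\[
\mu(\Ob\setminus\Sigma)\ge\frac12\int_Ma\varphi^2+\int_M\Big(\varphi\diver_\tau Z-\varphi\langle b,Z\rangle-\frac12|Z|^2\Big).
\]
Since $Z$ is arbitrary, the distribution $D_\tau\varphi+\varphi b$ belongs to $L^2(M)$, and the supremum of the last integral is $\frac12\int_M|D_\tau\varphi+\varphi b|^2$. As $\varphi b\in L^2(M)$, we conclude that $\varphi\in\V$. Now (iii) follows from \eqref{Qalt}.
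\end{proof}

\section{Proof of the main theorem}\label{s:proof}

In this section we combine Propositions \ref{p:loc} and \ref{p:lin} to prove Theorem \ref{main}. We then turn to edge singularities.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\kappa_*$ be the left-hand side of \eqref{formula}. By \eqref{split}, \eqref{mue} and \eqref{ident}, every $F$ with $|F|=|E|$ satisfies
\begin{equation}\label{ebound}
e_F(\Omega)\le J(F)-J(E)+CW(F).
\end{equation}
In particular $\kappa_*>-\infty$. Fix $\varphi_0\in C^1_c(M')$ with $\int_M\varphi_0=1$.

\textbf{Step 1:} We prove that $\kappa_*\le\min\{\kappa_1,\kappa_\infty\}$. Let $\varphi\in C_c^1(M')$ be nonzero with zero mean. There is $\tau(t)=O(t^2)$ such that $F_t=E^{t\varphi+\tau(t)\varphi_0}$ has volume $|E|$. By \eqref{split} and Lemma \ref{l:graph},
\[
\kappa_*\le\frac{\partial^2J(E)[\varphi]}{\int_M\rho^{-2}\varphi^2}.
\]
Such functions are dense in $\V_0$ by Lemma \ref{l:Q}, so $\kappa_*\le\kappa_1<\infty$.

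Next fix a blow-up and a set $G$ as in Definition \ref{d:blow}, with $W_\infty(G)>0$. The corresponding sets of Lemma \ref{l:transfer} differ from $E$ by a volume $O(r_k^n)$, located in $\{\rho\le Cr_k\}$. We restore the volume by the graph perturbation $E^{\tau_k\varphi_0}$, with $\tau_k=O(r_k^n)$, whose support is disjoint from this region. This changes $\D$ and $W$ by $O(r_k^{2n})$. The resulting sets $F_k$ satisfy $\N(\chi_{F_k}-\chi_E)\le C|F_k\triangle E|=O(r_k^n)$. Hence
\[
r_k^{1-n}\big(J(F_k)-J(E)\big)\to\D_\infty(G),\qquad r_k^{1-n}W(F_k)\to W_\infty(G),
\]
and so $\kappa_*\le\kappa_\infty$.

\textbf{Step 2:} We prove the opposite inequality. Choose $F_k$ with $|F_k|=|E|$, $0<|F_k\triangle E|\to0$ and
\[
\frac{J(F_k)-J(E)}{W(F_k)}\to\kappa_* .
\]
Since $\omega\in L^1(\Omega)$, we have $W(F_k)\to0$. By \eqref{ebound}, the sequence satisfies \eqref{seq}. Let $\mu,w,\pi$ and $\varphi$ be as in Section \ref{s:lin}. By Proposition \ref{p:lin}(i), $\varphi\in\V_0$.

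If $\Sigma\ne\emptyset$, we divide the inequality of Proposition \ref{p:loc} by $t_k^2$ and let $k\to\infty$. For all $r<r_0$ with $\pi(\{\rho=r\})=0$, we get
\[
\mu(\{\rho<r\})\ge\kappa\,w(\{\rho<r\})-\eps\,\pi(\Ob)-C(1+|\kappa|)\,\pi(\{r/2\le\rho\le2r\}).
\]
The last term tends to zero as $r\to0$, because $\pi$ is finite. Letting $r\to0$, then $\eps\to0$ and $\kappa\to\kappa_\infty$, we obtain $\mu(\Sigma)\ge\kappa_\infty w(\Sigma)$.

By \eqref{split}, \eqref{ident} and the lower semicontinuity of $\N$, we have $\kappa_*\ge\mu(\Ob)+4\gamma\N(\varphi)$. Since $w(\Ob)=1$, Proposition \ref{p:lin} now gives
\begin{equation}\label{final}
\kappa_*\ge\frac12\partial^2J(E)[\varphi]+\kappa_\infty w(\Sigma),\qquad
\frac12\int_M\frac{\varphi^2}{\rho^2}+w(\Sigma)=1,
\end{equation}
where the terms with $w(\Sigma)$ are absent if $\Sigma=\emptyset$. Thus $\kappa_*\ge\min\{\kappa_1,\kappa_\infty\}$, and \eqref{formula} is proved.

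\textbf{Step 3:} If (b) holds, then $\kappa_*>0$, and (a) follows from \eqref{formula}. Conversely, assume (a). By the second relation in \eqref{final}, either $\varphi\ne0$ or $w(\Sigma)>0$. The first relation then gives $\kappa_*>0$. Hence $J(F)-J(E)\ge\frac12\kappa_*W(F)$ whenever $|F|=|E|$ and $|F\triangle E|$ is small. The other two terms in \eqref{strong} are controlled by Lemma \ref{l:L1}, and by \eqref{ebound} together with \eqref{alg}.
\end{proof}

By a \emph{cross-section} we mean an open cone $K\subset\R^\ell$ whose boundary is a non-flat area-minimizing hypercone, smooth away from the origin. Necessarily $\ell\ge8$. We use the following theorem of Niu \cite[Theorem 3]{N1}, which for Lawson cones follows from \cite{DM,Liu}. The cone $\partial K$ is strictly stable in the sense of \cite{CHS} and strictly minimizing in the sense of \cite{HS} if and only if there is $c_K>0$ such that
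\begin{equation}\label{niu}
P(G,B_R)-P(K,B_R)\ge c_K\int_{G\triangle K}\frac{\dist(x,\partial K)}{|x|^2}\,dx
\end{equation}
for all $R>0$ and all sets $G$ of locally finite perimeter with $G\triangle K\Subset B_R$.

\begin{definition}\label{d:edge}
A point $x_0\in M$ is an \emph{edge point with cross-section} $K$ if the following holds in suitable orthonormal coordinates centred at $x_0$. There is a $C^1$ diffeomorphism $\Xi$ between neighbourhoods of $0$, with $\Xi(0)=0$ and $D\Xi(0)=I$, which takes $\Omega$ to $\Omega_0$ and $E$ to $\Omega_0\cap\mathbf C$, where $\mathbf C=K\times\R^{n-\ell}$. Here $\Omega_0$ is either $\R^n$, or a half-space such that the reflection across $\partial\Omega_0$ preserves $\mathbf C$.
\end{definition}

An isolated interior singularity is an edge point, with $\ell=n$, if $M$ is a graph over $\partial K$ whose gradient tends to zero at the vertex. By Simon's uniqueness theorem \cite{Si}, this is the case for the singularities considered in \cite{MN}.

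\begin{proof}[Proof of Corollary \ref{cor}]
We have to show that $E$ is admissible and that $\kappa_\infty>0$. Fix $x_0\in\Sigma$ and let $Y=\{0\}\times\R^{n-\ell}$. We claim that
\begin{equation}\label{rhoedge}
\rho(x)\ge c(K)\dist(\Xi(x),Y)\qquad\text{for $x$ close to }x_0,
\end{equation}
where $c(K)>0$ depends only on $K$, $n$ and $\alpha$.

A point of $M$ near $x_0$ which is not mapped into $Y$ has a flat tangent cone. It is therefore not an edge point, and it lies in $M'$. Rescale around $x$ by $1/\dist(\Xi(x),Y)$ and let $x\to x_0$. In the ball of radius $\frac12$, the interface becomes $C^1$-close to a smooth piece of a translate of $\partial\mathbf C$. The boundary of $\Omega$ becomes flat in $C^{4,\alpha}$, and the rescaled $g$ tends to zero in $C^{1,\alpha}$. So, in balls of a radius depending only on $K$, the interface is a graph with small gradient. It solves \eqref{EL}, with a homogeneous Neumann condition in Fermi coordinates of $\partial\Omega$. Interior and boundary Schauder estimates give \eqref{rhoedge}. Since $\ell\ge2$ and $\Sigma$ is compact, $1/\rho$ is integrable.

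Consider now a blow-up. We may assume that $x_k\to x_0\in\Sigma$. By \eqref{rhoedge}, $\dist(\Xi(x_k),Y)\le Cr_k$. The maps $z\mapsto(\Xi(x_k+r_kz)-\Xi(x_k))/r_k$ converge to the identity. After a translation we therefore have $E_\infty=\mathbf C\cap\Omega_\infty$ and $\rho_\infty\ge c(K)\dist(\cdot,Y)$. If $\Omega_\infty$ is a half-space, then $\mathbf C$ is symmetric across its boundary. In either case
\[
\omega_\infty\le c(K)^{-2}\,\frac{\dist(\cdot,\partial\mathbf C)}{\dist(\cdot,Y)^2}.
\]
Let $G$ be as in Definition \ref{d:blow}. In the half-space case we reflect it, which doubles both $\D_\infty(G)$ and the weighted integral. The perimeter of $G$ is at least the integral of the perimeters of its slices parallel to $\R^\ell$, with equality for $\mathbf C$. Applying \eqref{niu} to each slice gives $\D_\infty(G)\ge c_K\,c(K)^2\,W_\infty(G)$. Since finitely many $K$ occur, $\kappa_\infty>0$, and Theorem \ref{main} applies.
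\end{proof}

We close with an example in the spirit of \cite{SZ}, where the case $n=8$, $\gamma=0$ is treated by a calibration.

\begin{example}\label{ex}
Let $n\ge8$. Write points as $(x,y,z)\in\R^4\times\R^4\times\R^{n-8}$, and set $r^2=|x|^2+|y|^2$ and $h=|x|^2-|y|^2$. Let $\chi$ be smooth and convex, zero on $[0,1]$ and positive on $(1,\infty)$. Let $\psi\in C_c^\infty(\R)$ be even, with $\psi(t)=t^2$ near $0$. Define
\[
f=\chi(r)+|z|^2-1-\eps^{3/2}\psi(h/\eps),\qquad \Omega=\{f<0\},\qquad E=\Omega\cap\{h<0\}.
\]
The last term of $f$ is locally $O(\eps^{1/2})$ in $C^1$, so $\Omega$ is a smooth bounded domain for small $\eps$.

The interface $M=\Ob\cap\{h=0\}$ is minimal and meets $\partial\Omega$ orthogonally. The function $v_E$ is invariant under $O(4)\times O(4)$ and odd under the exchange of $x$ and $y$, so it vanishes on $M$. Thus \eqref{EL} holds for every $\gamma$, with $\lambda=0$. The singular set is $\Sigma=\{r=0,\ |z|\le1\}$. It consists of edge points whose cross-section is the Simons cone, which is strictly stable and strictly minimizing \cite{HS}. At the points of $\Sigma\cap\partial\Omega$, one takes for $\Xi$ a shear in the direction of $z$.

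On $M'$ we have $|B_M|^2=6r^{-2}$, and the function $u=r^{-5/2}$ satisfies $-\Delta_Mu=\frac{25}4r^{-2}u$. On $M'\cap\partial\Omega$,
\[
\frac{\partial_{\nu_\Omega}u}{u}-B_{\partial\Omega}(\nu,\nu)=\frac1{|\nabla f|}\Big(8\eps^{-1/2}r^2-\frac{7\chi'(r)}{2r}\Big).
\]
This is nonnegative for small $\eps$, because $\chi'=0$ on $[0,1]$. For $\varphi\in C^1_c(M')$ we integrate the inequality $|D_\tau\varphi|^2\ge\langle D_\tau(\varphi^2/u),D_\tau u\rangle$ by parts and obtain
\[
Q(\varphi)\ge\int_M\Big(\frac1{4r^2}-4\gamma|\nabla v_E|\Big)\varphi^2 .
\]
By density the same holds on $\V$, so $\partial^2J(E)$ is positive for small $\gamma\ge0$. By Corollary \ref{cor}, $E$ is a strict local minimizer and satisfies \eqref{strong}. Its singular set has dimension $n-8$ and, for $n\ge9$, reaches $\partial\Omega$.
\end{example}

\begin{thebibliography}{99}

\bibitem{AFM} E. Acerbi, N. Fusco and M. Morini, \emph{Minimality via second variation for a nonlocal isoperimetric problem}, Comm. Math. Phys. \textbf{322} (2013), 515--557.

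\bibitem{CHS} L. Caffarelli, R. Hardt and L. Simon, \emph{Minimal surfaces with isolated singularities}, Manuscripta Math. \textbf{48} (1984), 1--18.

\bibitem{CN} J. Cheeger and A. Naber, \emph{Quantitative stratification and the regularity of harmonic maps and minimal currents}, Comm. Pure Appl. Math. \textbf{66} (2013), 965--990.

\bibitem{ChSt} R. Choksi and P. Sternberg, \emph{On the first and second variations of a nonlocal isoperimetric problem}, J. Reine Angew. Math. \textbf{611} (2007), 75--108.

\bibitem{CL} M. Cicalese and G. P. Leonardi, \emph{A selection principle for the sharp quantitative isoperimetric inequality}, Arch. Ration. Mech. Anal. \textbf{206} (2012), 617--643.

\bibitem{DM} G. De Philippis and F. Maggi, \emph{Sharp stability inequalities for the Plateau problem}, J. Differential Geom. \textbf{96} (2014), 399--456.

\bibitem{FHLS} J. Fischer, S. Hensel, T. Laux and T. M. Simon, \emph{The local structure of the energy landscape in multiphase mean curvature flow: weak-strong uniqueness and stability of evolutions}, arXiv:2003.05478.

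\bibitem{FJ} N. Fusco and V. Julin, \emph{A strong form of the quantitative isoperimetric inequality}, Calc. Var. Partial Differential Equations \textbf{50} (2014), 925--937.

\bibitem{GB} K. Grosse-Brauckmann, \emph{Stable constant mean curvature surfaces minimize area}, Pacific J. Math. \textbf{175} (1996), 527--534.

\bibitem{HS} R. Hardt and L. Simon, \emph{Area minimizing hypersurfaces with isolated singularities}, J. Reine Angew. Math. \textbf{362} (1985), 102--129.

\bibitem{HL} S. Hensel and T. Laux, \emph{The quantitative isoperimetric inequality: a calibration argument}, arXiv:2606.17172.

\bibitem{JP} V. Julin and G. Pisante, \emph{Minimality via second variation for microphase separation of diblock copolymer melts}, J. Reine Angew. Math. \textbf{729} (2017), 81--117. Statements are numbered as in the 2013 preprint.

\bibitem{Li} P.-L. Lions, \emph{The concentration-compactness principle in the calculus of variations. The limit case, part 1}, Rev. Mat. Iberoamericana \textbf{1} (1985), 145--201.

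\bibitem{Liu} Z. Liu, \emph{Stability inequalities for Lawson cones}, Ann. Global Anal. Geom. \textbf{56} (2019).

\bibitem{Lo} J. Lohkamp, \emph{Skin structures on minimal hypersurfaces}, arXiv:1512.08249.

\bibitem{Ma} F. Maggi, \emph{Sets of finite perimeter and geometric variational problems}, Cambridge University Press, 2012.

\bibitem{MN} K. Marshall-Stevens and G. Niu, \emph{Isoperimetry of singular CMC hypersurfaces}, arXiv:2610.13423.

\bibitem{MR} F. Morgan and A. Ros, \emph{Stable constant-mean-curvature hypersurfaces are area minimizing in small $L^1$ neighborhoods}, Interfaces Free Bound. \textbf{12} (2010), 151--155.

\bibitem{N1} G. Niu, \emph{Strict stability and strict minimality of regular area-minimizing hypercones: a quantitative characterization}, arXiv:2608.27398.

\bibitem{N2} G. Niu, \emph{A quantitative inequality for general area-minimizing hypercones}, arXiv:2609.24958.

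\bibitem{OK} T. Ohta and K. Kawasaki, \emph{Equilibrium morphology of block copolymer melts}, Macromolecules \textbf{19} (1986), 2621--2632.

\bibitem{Pe} A. Persson, \emph{Bounds for the discrete part of the spectrum of a semi-bounded Schr\"odinger operator}, Math. Scand. \textbf{8} (1960), 143--153.

\bibitem{Si} L. Simon, \emph{Asymptotics for a class of non-linear evolution equations, with applications to geometric problems}, Ann. of Math. \textbf{118} (1983), 525--571.

\bibitem{Sm} N. Smale, \emph{Singular homologically area minimizing surfaces of codimension one in Riemannian manifolds}, Invent. Math. \textbf{135} (1999), 145--183.

\bibitem{SZ} P. Sternberg and K. Zumbrun, \emph{A singular local minimizer for the volume constrained minimal surface problem in a nonconvex domain}, arXiv:1711.00200.

\bibitem{Wa} Z. Wang, \emph{Deformations of singular minimal hypersurfaces I, isolated singularities}, arXiv:2011.00548.

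\bibitem{Wh} B. White, \emph{A strong minimax property of nondegenerate minimal submanifolds}, J. Reine Angew. Math. \textbf{457} (1994), 203--218.

\end{thebibliography}
\end{document}
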